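\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cat}{\mathcal{C}}
\newcommand{\catd}{\mathcal{D}}
\newcommand{\ideal}{\mathcal{I}}
\newcommand{\Skein}{\mathcal{S}}
\newcommand{\Fill}{\widetilde{\mathcal{S}}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FK}{\Bbbk}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\unit}{\mathbb{I}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ev}{\operatorname{ev}}
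\newcommand{\Tors}{\operatorname{Tors}}

\begin{document}

\title{Admissible Skein Modules and Translation Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the admissible skein modules of an ideal which is finite
up to a translation group are finite dimensional. For closed 3-manifolds the
answer is a non-degeneracy condition on the braiding, which can be tested on
$S^2\times S^1$. For the projective modules over an unrolled quantum group,
we show that the admissible skein module of every closed connected
3-manifold is one dimensional.
\end{abstract}

\maketitle

\section*{Introduction}

A skein module is spanned by infinitely many graphs, and a basic question is
whether the local relations cut it down to a finite dimensional space. For
quantum groups at a generic parameter this happens for all closed
3-manifolds, by a theorem of Gunningham, Jordan and Safronov \cite{GJS};
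see \cite{JR} for manifolds with boundary.

In the non-semisimple setting one uses the admissible skein modules
$\Skein_\ideal(M)$ of Costantino, Geer and Patureau-Mirand \cite{CGP}, which
depend on an ideal $\ideal$ in a category $\cat$. If $\cat$ is graded by a
group $G$, then $\Skein_\ideal(M)$ is a direct sum of pieces
$\Skein^h_\ideal(M)$ with $h\in H_1(M;G)$. Theorem 5.10 of \cite{CGP} gives
conditions for these pieces to be finite dimensional when $M$ is a surface
and $\ideal$ is \emph{graded finite}, that is, has one additive generator in
each degree. Graded finite ideals are studied further, in dimensions two and
three, in \cite[Theorems 3.20 and 3.21]{CGHP2}, and the ungraded case is in
\cite[Section 5.3]{RST}. For the projective ideal of a finite modular tensor
category, the module of a closed 3-manifold is one dimensional \cite{CGHP1}.
None of these results applies to the unrolled quantum groups, or more
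generally to the relative modular categories with infinite translation group
behind the TQFTs of \cite{BCGP,DR}. There each degree contains infinitely
many indecomposable projective objects, which fall into finitely many orbits
under a \emph{translation group} $Z$ of invertible objects. The introduction
of \cite{CGP} asks whether finite dimensionality persists for such
categories. The purpose of this paper is to answer this question.

Here are the main results. Let $\cat$ be a $G$-graded ribbon category and
let $\ideal$ be an ideal with a finitely generated translation group $Z$. We
do not assume that $\cat$ is abelian or generically semisimple, or that
$\ideal$ is projective or carries an m-trace. The double braiding defines a
pairing $\psi:G\times Z\to\FK^*$. For an indecomposable $V\in\ideal$, let
$G_V$ be the group of degrees $g$ such that $V$ lies in the ideal generated
by an object of degree $g$. We call $Z$ \emph{non-degenerate on $\ideal$} if,
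for every such $V$, only finitely many $z\in Z$ pair trivially with $G_V$.
Theorem~\ref{T:main} says that
\begin{align*}
Z\text{ is non-degenerate on }\ideal
&\iff \dim\Skein^0_\ideal(S^2\times S^1)<\infty\\
&\iff \dim\Skein^h_\ideal(M)<\infty\text{ for all closed $M$ and all }h.
\end{align*}
When $M$ has boundary, the same condition makes $\Skein^h_\ideal(M)$
finitely generated over $\FK[H_1(\partial M;Z)]$. To treat manifolds with
torsion in $H_1$ we need a mild condition on the subgroups $G_V$. It holds if
$G$ is finitely generated, and it holds under the hypothesis $G=G_\ideal$ of
\cite{CGP}; an example shows that it cannot be omitted. Graded finite ideals
are the case $Z=0$.

Our second result computes the dimension. Let $\cat$ be a ribbon tensor
category in characteristic zero, let $\ideal=\Proj$, and suppose that $\psi$
identifies $G$ with the character group of $Z$ up to finite groups.
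Theorem~\ref{T:dim} says that the whole module $\Skein_{\Proj}(M)$ of a
closed 3-manifold, summed over all degrees, is finite dimensional. Moreover,
it is one dimensional for all closed connected $M$ if and only if the M\"uger
center of $\cat$ is trivial. In particular, for the unrolled quantum group of
any simple Lie algebra,
\[
\Skein_{\Proj}(M)\cong\C\qquad\text{for every closed connected 3-manifold }M.
\]
For $M=S^3$ this is the existence and uniqueness of the m-trace, by
\cite[Corollary 3.2]{CGP}.

The main step is Theorem~\ref{T:flux}: only finitely many translates of an
object can cross a given closed surface without killing the skein. For
categories of invertible objects this phenomenon goes back to Przytycki
\cite{Pr}. In general we sweep a strand across the surface, using retractions
as in the proof of \cite[Theorem 5.10]{CGP}. The resulting operator is no
longer a scalar, but its invariance under Dehn twists forces it to be
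algebraic over $\FK$. For the dimension we write $\Skein_{\Proj}(M)$ as the
coinvariants of an action of $H_2(M;G)$, in the spirit of the one-form
symmetries of \cite{Jo}, and compare with the finite case of \cite{CGHP1}.

Section~\ref{S:Examples} contains the examples. There we also see that the
question of \cite{CGP} has a negative answer for surfaces of positive genus,
where only finite generation over the translations holds. We work with ribbon
categories throughout, so for surfaces and categories which are only pivotal
we add nothing to \cite{CGP}. When the M\"uger center is non-trivial we obtain
an upper bound for the dimension but not its value.

\section{Preliminaries}

\subsection{Graded ribbon categories}
Let $\FK$ be a field. Let $\cat$ be an essentially small, additive,
idempotent complete, $\FK$-linear ribbon category with finite dimensional
hom-spaces and $\End(\unit)=\FK$. The Krull--Schmidt theorem holds in $\cat$.
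We fix a grading $\cat=\bigoplus_{g\in G}\cat_g$ by an abelian group $G$,
written additively. The \emph{monodromy} of two objects is
$m_{V,W}=c_{W,V}c_{V,W}$, and $V$ is \emph{transparent} if $m_{V,W}=\Id$ for
all $W$. The M\"uger center of $\cat$ is \emph{trivial} if every transparent
object is a direct sum of copies of $\unit$.

An \emph{ideal} is a full subcategory $\ideal$ closed under direct sums,
retracts and tensor products with objects of $\cat$. Put
$\ideal_g=\ideal\cap\cat_g$. The ideal $\langle V\rangle$ generated by $V$
consists of the retracts of the objects $V\otimes U$. For homogeneous $V$, set
\[
G_V=\{g\in G:\ V\in\langle W\rangle\text{ for some }W\in\cat_g\}.
\]
Thus $g\in G_V$ means that $V$ is a retract of $W\otimes U$ with
$W\in\cat_g$ and $U$ homogeneous. Since $V$ is a retract of
$V\otimes V^*\otimes V$, we have
$\langle W\rangle\cap\langle W'\rangle=\langle W\otimes W'\rangle$ and
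$\langle W^*\rangle=\langle W\rangle$. Hence $G_V$ is a subgroup of $G$. It
contains the degree of $V$ and depends only on $\langle V\rangle$.

\subsection{Translation groups}

\begin{definition}
A \emph{translation group} for $\ideal$ is a finitely generated group $Z$ of
isomorphism classes of invertible objects $\sigma_z\in\cat_0$, written
additively, such that:
\begin{enumerate}
\item[(T1)] there is a bicharacter $\psi:G\times Z\to\FK^*$ with
$m_{\sigma_z,W}=\psi(g,z)\Id$ for all $W\in\cat_g$;
\item[(T2)] for each $X\in\cat$, we have $\Hom(\sigma_z,X)=0$ for all but
finitely many $z$;
\item[(T3)] each $\ideal_g$ has finitely many $Z$-orbits of indecomposable
objects.
\end{enumerate}
\end{definition}

Condition (T1) is the usual compatibility axiom of relative modular
categories \cite{DR}, and (T2) is automatic in an abelian category whose
objects have finite length. We also write $\psi$ for the induced map
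$G\otimes Z\to\FK^*$. From now on $Z$ is a translation group for $\ideal$.

\begin{definition}
We say that $Z$ is \emph{non-degenerate on $\ideal$} if the group
\[
Z_V=\{z\in Z:\ \psi(g,z)=1\text{ for all }g\in G_V\}
\]
is finite for every indecomposable $V\in\ideal$. We say that $\ideal$ is
\emph{almost pure} if $(G_V\cap nG)/nG_V$ is finite for every indecomposable
$V\in\ideal$ and every $n\ge1$.
\end{definition}

An ideal is almost pure if $G$ is finitely generated, or if $G_V=G$ for all
$V\in\ideal$. The latter is the condition $G=G_\ideal$ of \cite{CGP}.

These notions do not change when $Z$ is replaced by a subgroup of finite
index. An invertible object of degree zero has dimension $\pm1$ and
self-braiding $\pm1$. So after passing to $2nZ$ for a suitable $n$, \emph{we
assume that $Z$ is free and that every $\sigma_z$ has dimension, twist and
self-braiding equal to $1$}. We fix a basis $z_1,\dots,z_r$ of $Z$.
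Non-degeneracy now means that $Z_V=0$.

\begin{lemma}\label{L:cells}
If $X\neq0$ and $z\neq0$, then $X\otimes\sigma_z\not\cong X$. There are
finitely many ideals $\langle V\rangle$ with $V\in\ideal$ indecomposable.
\end{lemma}

\begin{proof}
If $X\otimes\sigma_z\cong X$, then $\Hom(\sigma_{nz},X^*\otimes X)\neq0$ for
all $n$, contradicting (T2). An indecomposable $V$ is a retract of
$V\otimes V'$ for some indecomposable summand $V'\in\ideal_0$ of
$V^*\otimes V$. Then
$\langle V\rangle=\langle V'\rangle=\langle V'\otimes\sigma_z\rangle$, and
(T3) applies.
\end{proof}

\subsection{Admissible skein modules}
Manifolds are compact, connected and oriented, and $I=[0,1]$. Let $M$ be a
3-manifold and let $\XX$ be a \emph{boundary condition}, that is, a finite set
of signed framed points of $\partial M$ with homogeneous colors. A
$\cat$-colored ribbon graph is \emph{admissible} if it has an edge with color
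in $\ideal$. The module $\Skein_\ideal(M;\XX)$ is spanned by the admissible
graphs with boundary $\XX$. The relations are isotopy and the linear relations
which the Reshetikhin--Turaev functor gives in a box, provided that part of an
$\ideal$-colored edge lies outside the box \cite{CGP,RST}. We omit $\XX$ when
it is empty.

We only use homogeneous colors, which does not change the module
\cite[Section 5]{CGP}. The degrees of the edges of a graph then form a cycle.
Its class $h\in H_1(M,\XX;G)$ is the \emph{degree} of the graph, and
$\Skein_\ideal(M;\XX)=\bigoplus_h\Skein^h_\ideal(M;\XX)$.

For a closed surface $S$ with a base point, the skein category
$\EE_\ideal(S)$ has the objects of $\ideal$, and its morphisms from $X$ to $Y$
are $\Skein_\ideal(S\times I;X,Y)$. If $S\times I\subset M$, then any
admissible graph is equivalent to one meeting $S\times I$ in a single vertical
strand with color in $\ideal$: push an $\ideal$-colored edge through $S$ and
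fuse all the strands that cross. We use the following three facts.

\begin{enumerate}
\item[(S1)] Removing an open ball from the interior of $M$ does not change the
skein module. If $\partial M\ne\emptyset$, choose a handle decomposition
without 3-handles. Let $e_1,\dots,e_m$ be the cores of the 2-handles, let
$\xi_1,\dots,\xi_m$ be their cocores, and let $N$ be the handlebody exterior
to the arcs $\xi_i$. A \emph{slide} is an isotopy during which one edge
crosses one arc $\xi_i$ once. Its degree $g$ is the degree of the edge times
the sign of the crossing, and it adds $g\,\partial e_i$ to the degree of the
graph in $N$. By general position, $\Skein_\ideal(M;\XX)$ is the quotient of
$\Skein_\ideal(N;\XX)$ by slides. For closed $M$ we first remove a ball, which
does not change $H_1$ or $H_2$.

\item[(S2)] The excision theorem of \cite{RST} (see also \cite{BH}) gives
\[
\Skein_\ideal(N;\XX)=\int^{V_1,\dots,V_k\in\ideal}
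\Hom\Big(\unit,X\otimes\bigotimes_{i=1}^k (V_i\otimes V_i^*)\Big),
\qquad
\Skein_\ideal(S\times S^1)=\int^{X\in\ideal}\EE_\ideal(S)(X,X).
\]
Here $N$ is a handlebody of genus $k$, the edge colored by $V_i$ runs once
along the $i$-th handle, and in the first formula $X$ is the tensor product of
the boundary colors or their duals. For $k=0$ one requires $X\in\ideal$; in
(S1) we always take $k\geq1$.

\item[(S3)] The module does not change if $\cat$ is replaced by a full ribbon
subcategory containing $\ideal$ \cite{RST,BH}.
\end{enumerate}

\section{Skeins up to translation}

\subsection{Translation links}
A \emph{$\sigma$-link} is a framed oriented link whose components have colors
among $\sigma_{z_1},\dots,\sigma_{z_r}$. It has a homology class with
coefficients in $Z$.

\begin{lemma}\label{L:links}
Let $\Gamma$ be an admissible graph in $M$ and let $L$ be a $\sigma$-link in
its complement. The skein $\Gamma\cup L$ depends only on the class $\gamma$ of
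$L$ in $H_1(M\setminus\Gamma;Z)$; we denote it by $\Gamma\cup\gamma$. If $\mu$
is the positive meridian of an edge of degree $g$, then
$\Gamma\cup(\gamma+\mu\otimes z)=\psi(g,z)\,\Gamma\cup\gamma$. In particular,
up to a non-zero scalar, $\Gamma\cup\gamma$ depends only on $\Gamma$ and the
image of $\gamma$ in $H_1(M;Z)$.
\end{lemma}

\begin{proof}
By our normalization of $Z$, the skein is unchanged by framing changes and
crossing changes of $L$, by births and deaths of trivial components, and by
oriented band moves between strands of the same color. These relations are
admissible because $\Gamma$ is admissible. Homologous links are cobordant,
color by color, and so are related by these moves. The formula for meridians
is (T1), and meridians generate the kernel of
$H_1(M\setminus\Gamma;Z)\to H_1(M;Z)$.
\end{proof}

We write $x^\gamma$ for the basis elements of a group algebra. Adding
$\sigma$-links in a collar of the boundary makes $\Skein^h_\ideal(M)$ a module
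over $\FK[H_1(\partial M;Z)]$.

\begin{lemma}\label{L:sweep}
For $F\in H_2(M,\partial M;Z)$, the element $x^{\partial F}$ acts on
$\Skein^h_\ideal(M)$ by the scalar $\psi(h\cdot F)^{\pm1}$. In particular, if
$M$ is closed, then $\Skein^h_\ideal(M)=0$ unless $\psi(h\cdot F)=1$ for all
$F\in H_2(M;Z)$.
\end{lemma}

\begin{proof}
Represent $F$ by surfaces transverse to a graph $\Gamma$. In
$M\setminus\Gamma$, the class $\partial F$ is the sum of the meridians at the
intersection points. Now apply Lemma~\ref{L:links}.
\end{proof}

\subsection{Finite generation}
We call a subspace of a skein module \emph{finite up to translation} if it is
spanned by the skeins $\Gamma_j\cup\gamma$, for finitely many graphs
$\Gamma_j$ and arbitrary classes $\gamma$.

\begin{lemma}\label{L:handlebody}
Let $N$ and $\XX$ be as in \textup{(S2)}. Each $\Skein^c_\ideal(N;\XX)$ is
finite up to translation.
\end{lemma}

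\begin{proof}
In (S2) we may take the $V_i$ to be indecomposable, and their degrees are
determined by $c$. By (T3) we have $V_i\cong V_i'\otimes\sigma_{w_i}$ with
$V'_i$ in a finite set. The coevaluation of $\sigma_{w_i}$ is invertible, so
the strand colored by $\sigma_{w_i}$ can be detached from the coupon and
becomes a $\sigma$-link. The remaining coupon lies in the finite dimensional
space $\Hom(\unit,X\otimes\bigotimes_i(V'_i\otimes V_i'^*))$.
\end{proof}

\begin{proposition}\label{P:fg}
Suppose that $\ideal$ is almost pure or that $H_1(M;\Z)$ is torsion free. Then
each $\Skein^h_\ideal(M)$ is finite up to translation.
\end{proposition}

\begin{proof}
For an indecomposable $V\in\ideal$, call a graph \emph{$V$-reduced} if it has
an edge colored by $V$ and the degrees of all its edges lie in $G_V$. We first
show that reduced graphs span. We may start from a graph with an edge colored
by an indecomposable $V\in\ideal$. Suppose that another edge has a color $W$
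whose degree is not in $G_V$. Bring the two edges together, fuse them, and
decompose $V\otimes W$ into indecomposable summands $V'$. Each $V'$ lies in
$\langle V\rangle\cap\langle W\rangle$ while $V\notin\langle W\rangle$, so
$\langle V'\rangle\subsetneq\langle V\rangle$. By Lemma~\ref{L:cells} this
process terminates.

A $V$-reduced graph of degree $h$ has a class $h'\in H_1(M;G_V)$ which maps to
$h$. The kernel of $H_1(M;\Z)\otimes G_V\to H_1(M;\Z)\otimes G$ is a finite
sum of groups $(G_V\cap nG)/nG_V$, one for each cyclic torsion summand of
$H_1(M;\Z)$. So there are finitely many pairs $(\langle V\rangle,h')$. For
each of them fix a lift $c\in H_1(N;G_V)$ of $h'$, with $N$ as in (S1).

Isotope a $V$-reduced graph of class $h'$ into $N$. Its degree there differs
from $c$ by $\sum_ig_i\,\partial e_i$ with $g_i\in G_V$. Write $V$ as a
retract of $W_i\otimes U_i$ with $W_i\in\cat_{g_i}$, insert these retractions
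in the $V$-colored edge, and slide the $W_i$-colored edge across $\xi_i$. This
gives an equivalent graph of degree $c$. Hence $\Skein^h_\ideal(M)$ is the sum
of the images of finitely many spaces $\Skein^c_\ideal(N)$, and
Lemma~\ref{L:handlebody} applies.
\end{proof}

\section{Skeins crossing a closed surface}\label{S:flux}

In this section $S$ is a closed surface, $H=H_1(S;Z)$ and $R=\FK[H]$. Let
$\mathcal B$ be a symplectic basis of $H_1(S;\Z)$ made of simple closed
curves. A Dehn twist along $a\in\mathcal B$ acts on $H$ by
$\gamma\mapsto\gamma+a\otimes(a\cdot\gamma)$, where $a\cdot\gamma\in Z$.

\subsection{Elements fixed by Dehn twists}
The next lemma is an elementary relative of the results of Bergman and
Roseblade on invariant ideals in group algebras \cite{Be,Ro}.

\begin{lemma}\label{L:algebraic}
Let $B$ be a commutative $R$-algebra which is finitely generated as an
$R$-module. Suppose that for each $a\in\mathcal B$ there is a $\FK$-algebra
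automorphism $T_a$ of $B$ with
$T_a(x^\gamma)=x^{\gamma+a\otimes(a\cdot\gamma)}$. Then every $t\in B$ fixed
by all the $T_a$ is algebraic over $\FK$.
\end{lemma}

\begin{proof}
The ring $B$ is Noetherian, so it has finitely many minimal primes and their
product is nilpotent. Choose $n\ge1$ such that every $T_a^n$ fixes each of
them. It is enough to prove the claim modulo a minimal prime. So we assume
that $B$ is a domain on which the $T_a^n$ act.

As $t$ is integral over $R$, there is a finite relation
\begin{equation}\label{E:integral}
\sum_{\gamma\in H}p_\gamma(t)\,x^\gamma=0
\end{equation}
with $p_\gamma\in\FK[t]$, where $p_0$ is monic and the other $p_\gamma$ have
smaller degree. Fix $a\in\mathcal B$ and put
$y_\gamma=x^{na\otimes(a\cdot\gamma)}\in B$. Applying $T_a^{nk}$ gives
$\sum_\gamma p_\gamma(t)x^\gamma y_\gamma^k=0$ for all $k\geq0$. By the
Vandermonde determinant, the terms with $y_\gamma=1$ add up to zero on their
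own. This is again a relation of the form \eqref{E:integral}, since it retains
the term $\gamma=0$. Repeating this for each $a$, we may assume that every
$\gamma$ which occurs satisfies $x^{na\otimes(a\cdot\gamma)}=1$ in $B$ for all
$a\in\mathcal B$.

Let $a'\in\mathcal B$ be the curve with $a'\cdot a=\pm1$. Applying $T_{a'}^n$
to the last equality gives $x^{n^2a'\otimes(a\cdot\gamma)}=1$. Since
$\gamma=\sum_a\pm a'\otimes(a\cdot\gamma)$, we get $(x^\gamma)^{n^2}=1$. So
\eqref{E:integral} is a monic equation for $t$ whose coefficients are
algebraic over $\FK$.
\end{proof}

\subsection{The sweeping element}
Choose concentric disks $D\subset D^+\subset S$ with the base point in the
interior of $D^+\setminus D$. Let $S^\circ$ and $S'$ be the closures of
$S\setminus D$ and $S\setminus D^+$. Fix a homogeneous $X\in\ideal$, and let
\[
A\subset\Skein_\ideal(S^\circ\times I;X,X)
\]
be the part which has the same degree as the vertical strand. Stacking makes
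$A$ a unital algebra. Since $H_1(S';Z)=H$, adding $\sigma$-links in
$S'\times I$ to the vertical strand defines an algebra map $R\to A$. The
manifold $S^\circ\times I$ is a handlebody. By Lemmas~\ref{L:links} and
\ref{L:handlebody}, $A$ is therefore a finitely generated left $R$-module.

Let $g\in G_X$. Choose $W\in\cat_g$ and morphisms $i:X\to W\otimes U$ and
$p:W\otimes U\to X$ with $pi=\Id_X$. Let $\beta$ be the two-strand braid in
$(D^+\setminus D)\times I$ in which the $U$-colored strand is vertical and the
$W$-colored strand travels once around $D$ without encircling the other
strand. Frame $\beta$ so that it is isotopic to the trivial braid in
$D^+\times I$. Put
\[
t_g=p\circ\beta\circ i .
\]
This element lies in $A$ because $\partial D$ is null-homologous in $S^\circ$.

\begin{proposition}\label{P:talg}
The element $t_g\in A$ is algebraic over $\FK$.
\end{proposition}

\begin{proof}
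The graph $t_g$ is disjoint from $S'\times I$. So it commutes with the image
of $R$, and it is fixed by the automorphisms of $A$ induced by Dehn twists
supported in $S'$. The subalgebra generated by $t_g$ and the image of $R$ is
commutative and stable under these twists. It is an $R$-submodule of the
Noetherian module $A$, so Lemma~\ref{L:algebraic} applies.
\end{proof}

\begin{theorem}\label{T:flux}
Suppose that $Z$ is non-degenerate on $\ideal$, and let $X\in\ideal$. For all
but finitely many $z\in Z$, the identity of $X\otimes\sigma_z$ is zero in
$\EE_\ideal(S)$.
\end{theorem}

\begin{proof}
We may assume that $X$ is indecomposable. Adding a vertical
$\sigma_z$-colored strand in $D\times I$ defines a unital algebra map
$\phi_z$ from $A$ to the endomorphisms of $X\otimes\sigma_z$ in
$\EE_\ideal(S)$. In $\phi_z(t_g)$ the $W$-colored strand encircles the new
strand once. With the appropriate direction for $\beta$, (T1) gives
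\[
\phi_z(t_g)=\psi(g,z)\Id .
\]
So if the identity of $X\otimes\sigma_z$ is non-zero, then $\psi(g,z)$ is a
root of the minimal polynomial of $t_g$.

Suppose that this happens for distinct elements $w_1,\dots,w_n\in Z$. For
$j\neq k$, the subgroup $\{g\in G_X:\psi(g,w_j-w_k)=1\}$ has infinite index in
$G_X$. Indeed, if it had finite index $d$, then $d(w_j-w_k)$ would be a
non-zero element of $Z_X$. A group is not a finite union of subgroups of
infinite index \cite{Neu}, so there is $g\in G_X$ for which the scalars
$\psi(g,w_j)$ are distinct. Then $\FK[t_g]\subset A$ contains $n$ non-zero
orthogonal idempotents $\epsilon_j$, and $\bigoplus_jA\epsilon_j$ is a direct
sum of $n$ non-zero left $R$-submodules of $A$. Hence $n$ is at most the
uniform dimension of the Noetherian $R$-module $A$. This number is finite and
does not depend on $g$.
\end{proof}

\section{Finite dimensionality}

We first give a lower bound. The linear independence argument in it is close
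to that of \cite[Section 5.3]{RST}.

\begin{lemma}\label{L:lower}
Let $\cat\to\cat'$ be a linear ribbon functor. Suppose that
$X_1,\dots,X_n\in\ideal_0$ are pairwise non-isomorphic indecomposable objects,
and that for each $j$ there is a transparent $T_j\in\cat'$ with
$\Hom_{\cat'}(X_j,T_j)\neq0$. Then $\dim\Skein^0_\ideal(S^2\times S^1)\ge n$.
\end{lemma}

\begin{proof}
Write $\EE=\EE_\ideal(S^2)$. The algebra $\EE(X_j,X_j)$ acts on
$\Hom_{\cat'}(X_j\otimes T_j^*,\unit)\neq0$ as follows. Add a vertical
$T_j^*$-colored strand to a graph in $S^2\times I$, cap off one end by a ball
containing the given morphism, and evaluate in $\cat'$. This respects
isotopies because $T_j$ is transparent. The identity acts as the identity, so
$X_j\neq0$ in $\EE$.

The functor $\ideal\to\EE$ is full, since graphs can be pushed off a vertical
arc. Hence $\EE$ is a Krull--Schmidt category in which the $X_j$ are still
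indecomposable and pairwise non-isomorphic. Let $\Delta_j$ be the residue
division algebra of $\EE(X_j,X_j)$. Dividing $\EE$ by its radical and using
(S2), we get a linear map
\[
\Skein_\ideal(S^2\times S^1)\to\bigoplus_j\Delta_j/[\Delta_j,\Delta_j].
\]
It sends the closure of an endomorphism of $X_j$, which has degree zero, to
its class in the $j$-th summand. Each summand is non-zero, as the reduced
trace shows.
\end{proof}

\begin{theorem}\label{T:main}
Let $\ideal$ be an ideal with a translation group $Z$, and consider the
following conditions.
\begin{enumerate}
\item[(a)] $Z$ is non-degenerate on $\ideal$.
\item[(b)] $\Skein^0_\ideal(S^2\times S^1)$ is finite dimensional.
\item[(c)] $\Skein^h_\ideal(M)$ is finite dimensional for every closed
3-manifold $M$ and every $h\in H_1(M;G)$.
\item[(d)] $\Skein^h_\ideal(M)$ is finitely generated over
$\FK[H_1(\partial M;Z)]$ for every compact 3-manifold $M$ and every
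$h\in H_1(M;G)$.
\end{enumerate}
Conditions \textup{(a)} and \textup{(b)} are equivalent, and they imply the
conclusions of \textup{(c)} and \textup{(d)} whenever $H_1(M;\Z)$ is torsion
free. If $\ideal$ is almost pure, then all four conditions are equivalent.
\end{theorem}

\begin{proof}
Clearly (d) implies (c), and (c) implies (b). The rest follows from two steps.

\smallskip\noindent
\textbf{Step 1}. Assume (a), and let $M$ be as in Proposition~\ref{P:fg}. We
prove the conclusion of (d).

The space $\Skein^h_\ideal(M)$ is spanned by skeins $\Gamma\cup\gamma$ with
$\Gamma$ in a finite set. By Lemma~\ref{L:links} we may regard $\gamma$ as an
element of $H_1(M;Z)$, at the cost of non-zero scalars. Choose closed embedded
surfaces $S_1,\dots,S_b$ whose classes generate $H_2(M;\Z)$.

Fix $\Gamma$ and $S=S_i$. Modify $\Gamma$, independently of $\gamma$, so that
it meets $S\times I$ in one vertical strand with color $X\in\ideal$. Represent
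$\gamma$ by a $\sigma$-link which is vertical in $S\times I$. After fusing all
the vertical strands, $\Gamma\cup\gamma$ contains the identity of
$X\otimes\sigma_z$ in $S\times I$, where $z=S\cdot\gamma$. By
Theorem~\ref{T:flux}, $\Gamma\cup\gamma=0$ unless $S\cdot\gamma$ lies in a
finite subset of $Z$.

So the classes $\gamma$ with $\Gamma\cup\gamma\neq0$ lie in finitely many
cosets of $\{\gamma:S_i\cdot\gamma=0\text{ for all }i\}$. By Lefschetz
duality, this subgroup is the preimage of the torsion of
$H_1(M,\partial M;Z)$. It therefore contains the image of $H_1(\partial M;Z)$
with finite index. Two skeins $\Gamma\cup\gamma$ whose classes differ by this
image generate the same $\FK[H_1(\partial M;Z)]$-module. This proves the
claim.

\smallskip\noindent
\textbf{Step 2}. We show that if (a) fails, then so does (b). This step does
not use (T3).

Let $V\in\ideal$ be indecomposable and let $0\neq z\in Z_V$. The objects $Y$
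with $V\notin\langle Y\rangle$ form an ideal, which is closed under direct
sums by the Krull--Schmidt theorem. Let $\cat'$ be the ribbon category
obtained from $\cat$ by dividing out the morphisms which factor through this
ideal. Then $V\neq0$ in $\cat'$, whereas every homogeneous object with degree
outside $G_V$ becomes zero. Hence each $\sigma_{nz}$ is transparent in
$\cat'$.

The evaluation of $V$ is non-zero in $\cat'$. So some indecomposable summand
$X\in\ideal_0$ of $V^*\otimes V$ has $\Hom_{\cat'}(X,\unit)\neq0$. Then
$\Hom_{\cat'}(X\otimes\sigma_{nz},\sigma_{nz})\neq0$ for all $n$. The objects
$X\otimes\sigma_{nz}$ are pairwise non-isomorphic by the first part of
Lemma~\ref{L:cells}, and Lemma~\ref{L:lower} shows that (b) fails.
\end{proof}

\begin{remark}
By Lemma~\ref{L:sweep}, the kernel of $H_1(\partial M;Z)\to H_1(M;Z)$ acts by
scalars. So the support of the module in \textup{(d)} has at most half the
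dimension of the torus $\operatorname{Spec}\FK[H_1(\partial M;Z)]$.
\end{remark}

\section{The dimension for the projective ideal}\label{S:dim}

In this section we make the following assumption.
\begin{enumerate}
\item[(H)] The field $\FK$ is algebraically closed of characteristic zero, and
$\cat$ is a ribbon tensor category in the sense of \cite{EGNO} with enough
projectives and with $\cat_g\neq0$ for all $g$. The ideal $\ideal=\Proj$ has a
translation group $Z$, and the map $G\to\Hom(Z,\FK^*)$ given by $\psi$ has
finite kernel and cokernel.
\end{enumerate}
If $W\neq0$ and $P$ is projective, then the epimorphism
$W\otimes W^*\otimes P\to P$ splits. Thus $G_P=G$.

Once $Z$ is normalized, $\Hom(Z,\FK^*)$ is divisible, so the map in (H) is
onto. Dividing the grading group by the finite kernel preserves (T1)--(T3) and
the total skein module. So we assume that $G=\Hom(Z,\FK^*)$, and we identify
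$z\in Z$ with the character $\psi(-,z)$ of the abstract group $G$.

\begin{lemma}\label{L:roots}
If $\chi:G\to\FK^*$ is a character with $\chi^n\in Z$ for some $n\geq1$, then
$\chi\in Z$.
\end{lemma}

\begin{proof}
The element $z=\chi^n$ is trivial on the $n$-torsion $\Hom(Z/nZ,\FK^*)$ of
$G$, so $z=nz'$. Then $\chi$ and $z'$ agree on $nG=G$.
\end{proof}

We write $K(M;\XX)$ for the admissible skein module of the ideal $\Proj_0$ in
the category $\cat_0$. The $\sigma_z$ are transparent in $\cat_0$. So by
Lemma~\ref{L:links}, $K(M;\XX)$ is a module over $\FK[H_1(M;Z)]$. It is
finitely generated by (S1) and Lemma~\ref{L:handlebody}. We denote the
augmentation ideal of $\FK[H_1(M;Z)]$ by $\mm$.

\subsection{Filled graphs}
Let the colors of $\XX$ have degree zero. The degrees of the edges of a graph
$\Gamma$ then define a class $[\Gamma]\in H_1(\Gamma;G)$. A \emph{filling} of
$\Gamma$ is a class $F\in H_2(M,\Gamma;G)$ with $\partial F=[\Gamma]$.
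Fillings exist exactly when $\Gamma$ has degree zero, and they form a torsor
under $H_2(M;G)$. They are carried along by ambient isotopies. If two graphs
agree outside a box $B$, then their fillings are identified through their
images in $H_2(M,\Gamma\cup B;G)$.

So we can form the space $\Fill(M;\XX)$ of admissible filled graphs
$(\Gamma,F)$ modulo isotopy and admissible skein relations. The group
$H_2(M;G)$ acts on it by $\tau_\eta(\Gamma,F)=(\Gamma,F+\eta)$, and the
coinvariants are $\Skein^0_{\Proj}(M;\XX)$. Fillings add under gluing, so
gluing is compatible with these actions.

\begin{proposition}\label{P:fill}
The map $K(M;\XX)\to\Fill(M;\XX)$ given by $\Gamma\mapsto(\Gamma,0)$ is an
isomorphism. Under this identification,
\begin{equation}\label{E:comm}
\tau_\eta\,x^\gamma=\psi(\eta\cdot\gamma)\,x^\gamma\,\tau_\eta
\qquad\text{for }\eta\in H_2(M;G)\text{ and }\gamma\in H_1(M;Z).
\end{equation}
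\end{proposition}

\begin{proof}
We use the notation of (S1) and omit $\XX$. As $H_2(N;G)=0$, a filling of a
graph $\Gamma\subset N$ is the same as an element $b\in H_2(M,N;G)=G^m$ such
that $\partial b$ is the degree of $\Gamma$ in $N$. A slide of degree $g$
across $\xi_i$ adds $ge_i$ to $b$. Hence $\Fill(M)$ is the quotient of
$\bigoplus_{b\in G^m}\Skein^{\partial b}_{\Proj}(N)$ by slides. Let $Q^c$ be
the quotient of $\Skein^c_{\Proj}(N)$ by the slides of degree zero.

Consider two slides across $\xi_i$, of degrees $g$ and $g'$, made by disjoint
fingers of a graph. We can move the fingers along and around $\xi_i$ until
they are adjacent, and then fuse them. So doing both slides is equivalent to
one slide of degree $g+g'$. It follows that any two slides of degree $g$
across $\xi_i$, applied to the same graph, give the same element of $Q$: the
results differ by a pair of slides of degrees $-g$ and $g$.

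Define $s_{i,g}:Q^c\to Q^{c+g\partial e_i}$ as follows. Insert a retraction
$P\to W\otimes U\to P$ with $W\in\cat_g$ in a projective edge, and slide the
$W$-colored edge across $\xi_i$. Two such insertions can be made
simultaneously, so by the previous paragraph the result is independent of all
choices. The insertion and the finger can be kept away from any given box or
slide. Thus the $s_{i,g}$ are well defined and commute with each other. We
have $s_{i,g}s_{i,g'}=s_{i,g+g'}$ and $s_{i,0}=\Id$, and every slide of degree
$g$ across $\xi_i$ realizes $s_{i,g}$. So $\Fill(M)$ is the space of
coinvariants for an action of $G^m$ on $\bigoplus_bQ^{\partial b}$ which
permutes the summands simply transitively. Therefore $\Fill(M)=Q^0$.

By (S2), $\Skein^0_{\Proj}(N;\mathbf Y)=K(N;\mathbf Y)$ for every boundary
condition $\mathbf Y$ whose colors have degree zero. We apply this to $\XX$,
and also to $\XX$ with two extra points colored by $W,W^*\in\cat_0$. A slide
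relation of degree zero is the difference of two ways of joining such a pair
of points, so it is a combination of slide relations between
$\cat_0$-colored graphs. By (S1) for $\cat_0$, we get $Q^0=K(M)$.

Finally, Lemma~\ref{L:links} shows that
$(\Gamma,F)\mapsto\psi(F\cdot\gamma)^{-1}(\Gamma\cup\gamma,F)$ is an operator
on $\Fill(M)$ which depends only on the class of $\gamma$ in $H_1(M;Z)$. Here
signs are chosen so that $F$ meets the positive meridian of an edge in the
degree of that edge. For $F=0$ this operator is $x^\gamma$, and
\eqref{E:comm} follows.
\end{proof}

\subsection{The finite quotient}
The object $\mathcal O=\bigoplus_z\sigma_z$ is a commutative algebra in the
ind-completion of $\cat_0$. Let $\catd$ be the category of finitely generated
$\mathcal O$-modules, and let $\pi:\cat_0\to\catd$ be the exact functor
$X\mapsto X\otimes\mathcal O$. This is the usual de-equivariantization, see
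for example \cite{Ne}. We have $\pi\sigma_z\cong\unit$ and
\begin{equation}\label{E:hom}
\Hom_\catd(\pi X,\pi Y)=\bigoplus_{z\in Z}\Hom_{\cat}(X,Y\otimes\sigma_z).
\end{equation}

We recall why $\catd$ is a finite ribbon tensor category. Let $L_j$ represent
the finitely many $Z$-orbits of simple objects of $\cat_0$, and let $P_j$ be
their projective covers. Then $\bigoplus_j\pi P_j$ is a projective generator
with finite dimensional endomorphism algebra. As $Z$ acts freely,
$\dim\Hom(\pi P_j,\pi L_k)=\delta_{jk}$. So the simple objects of $\catd$ are
the $\pi L_j$, with projective covers $\pi P_j$. Both are dualizable. Hence the
tensor product is biexact, and every object is dualizable, being the cokernel
of a map between projectives. The braiding and the twist descend because
$\mathcal O$ is transparent in $\cat_0$ and has trivial twist.

\begin{lemma}\label{L:fiber}
For a closed 3-manifold $M$, we have
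$\Skein_{\Proj(\catd)}(M)\cong K(M)/\mm K(M)$.
\end{lemma}

\begin{proof}
Let $M^\circ$ be the complement of an open ball. We first claim that
\[
\Skein_{\Proj(\catd)}(M)\cong\bigoplus_{z\in Z}
K(M^\circ;\sigma_z)/\mm K(M^\circ;\sigma_z).
\]
The map from right to left applies $\pi$ and caps off the boundary point using
$\pi\sigma_z\cong\unit$. To define its inverse we may, by (S3), use only
graphs colored by $\pi(\cat_0)$. By \eqref{E:hom} and linearity, we may assume
that each coupon is a morphism of $\cat_0$ with one extra leg colored by some
$\sigma_z$. Lead all the extra legs to $\partial M^\circ$ and fuse them there.
The legs are transparent, so two ways of doing this differ by a $\sigma$-link
and agree modulo $\mm$. Evaluation in a box is computed in $\catd$ by fusing
the extra legs in the same way, so skein relations are respected. This proves
the claim.

The summand with $z=0$ is $K(M)/\mm K(M)$. We show that the others vanish.
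Take a filled graph $(\Gamma,F)$ in $M^\circ$ with boundary $\sigma_z$, and
let $g\in G$. Create an edge of degree $g$ by a retraction and sweep it over a
sphere $S$ parallel to $\partial M^\circ$. It crosses the $\sigma_z$-colored
strand once and returns to its initial position. Hence
\[
(\Gamma,F)=\psi(g,z)^{\pm1}(\Gamma,F\pm g[S]).
\]
But $[S]=0$ in $H_2(M^\circ;\Z)$. If $z\neq0$, choose $g$ with
$\psi(g,z)\neq1$. Then $\Fill(M^\circ;\sigma_z)=0$, and
Proposition~\ref{P:fill} concludes the proof.
\end{proof}

\begin{lemma}\label{L:center}
If the M\"uger center of $\cat$ is trivial, then so is that of $\catd$.
\end{lemma}

\begin{proof}
Let $\mathcal Z$ be the M\"uger center of $\cat_0$. It is closed under
subquotients and tensor products. We first show that its objects are direct
sums of objects $\sigma_z$.

Let $E\in\mathcal Z$ and let $W,W'\in\cat_g$ be non-zero. Let
$\ev:W\otimes W^*\to\unit$ be the evaluation, and put
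$f=(\Id_E\otimes\ev)(m_{E,W}\otimes\Id_{W^*})$. As $W^*\otimes W'\in\cat_0$,
we have $m_{E,W\otimes W^*\otimes W'}=m_{E,W}\otimes\Id$. Naturality of the
monodromy then gives
\[
f\otimes\Id_{W'}=m_{E,W'}\circ(\Id_E\otimes\ev\otimes\Id_{W'}).
\]
So $f$ vanishes on $E\otimes\ker(\ev)$, and $f=\mu_g(E)\otimes\ev$ for some
$\mu_g(E)\in\End(E)$. It follows that $m_{E,W'}=\mu_g(E)\otimes\Id_{W'}$ for
all $W'\in\cat_g$. The $\mu_g$ are monoidal natural automorphisms of the
identity functor of $\mathcal Z$, and $\mu_{g+g'}=\mu_g\mu_{g'}$.

On a simple object of $\mathcal Z$, the $\mu_g$ act through a character of
$G$. The set of these characters is closed under products, as one sees from
the composition factors of tensor products. It is also finite modulo $Z$. So
each of them has a power in $Z$, and lies in $Z$ by Lemma~\ref{L:roots}.
Decomposing $E$ into generalized eigenspaces and translating, we may therefore
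assume that all the $\mu_g(E)$ are unipotent.

On such objects $\nu=\log\mu_g$ is natural and vanishes on simple objects. The
Loewy lengths in $\cat_0$ are bounded by the maximum $d$ of those of the
$P_j$, so $\nu^d=0$. Suppose that $\nu_E\neq0$, and let $k$ be maximal with
$\nu_E^k\neq0$. Since $\nu$ is a derivation for the tensor product,
\[
(\nu_{E^{\otimes d}})^{kd}=\frac{(kd)!}{(k!)^d}\,(\nu_E^k)^{\otimes d}\neq0,
\]
which is a contradiction. Thus $\mu_g(E)=\Id$ for all $g$. So $E$ is
transparent in $\cat$, and is a direct sum of copies of $\unit$.

Now let $Y\in\catd$ be transparent. Since
$Y\otimes_{\mathcal O}\pi X=Y\otimes X$, the underlying ind-object of $Y$ is a
union of objects of $\mathcal Z$. Hence it is a direct sum of objects
$\sigma_z$. Therefore $Y$ is a quotient of a direct sum of objects
$\pi\sigma_z\cong\unit$, and is itself a direct sum of copies of $\unit$.
\end{proof}

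\subsection{Closed 3-manifolds}

\begin{theorem}\label{T:dim}
Assume \textup{(H)}. For every closed connected 3-manifold $M$,
\[
\dim\Skein_{\Proj}(M)\le\dim\Skein_{\Proj(\catd)}(M)<\infty .
\]
Moreover, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] The M\"uger center of $\cat$ is trivial.
\item[(ii)] $\Skein_{\Proj}(S^2\times S^1)$ is one dimensional.
\item[(iii)] $\Skein_{\Proj}(M)$ is one dimensional for every closed connected
3-manifold $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $K=K(M)$, $H=H_1(M;Z)$ and $\TT=H_2(M;G)$. By Poincar\'e duality, the
pairing $\psi(\eta\cdot\gamma)$ identifies $\TT$ with $\Hom(H,\FK^*)$. So we
regard $H$ as a group of characters of $\TT$. The classes $g[S]$, for closed
embedded surfaces $S$, generate the subgroup
$\TT^\circ=\Hom(H/\Tors H,\FK^*)$, which has a finite complement in $\TT$.

Since $G$ is divisible, $H_1(M;G)=\Hom(H_2(M;\Z),G)$. By Lemma~\ref{L:sweep},
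only the degree $h=0$ contributes to $\Skein_{\Proj}(M)$. By
Proposition~\ref{P:fill}, this module is therefore the space of coinvariants
$K_\TT$.

\smallskip\noindent
\textbf{Step 1}. Each operator $\tau_{g[S]}$ is locally finite on $K$.

Let $\EE$ be the skein category of $S$ for the ideal $\Proj_0$ of $\cat_0$, so
that $\EE(X,Y)=K(S\times I;X,Y)$. Put $u_g=\tau_{g[S]}(\Id_X)\in\EE(X,X)$.
Compatibility with gluing shows that $u_g$ is natural in $X$, and that
$\tau_{g[S]}$ acts on $\EE(X,Y)$ by composition with $u_g$.

Take $X\in\Proj_0$ in Section~\ref{S:flux}. As $H_2(S^\circ;G)=0$, fillings in
$S^\circ\times I$ are unique, and $A=\Fill(S^\circ\times I;X,X)$. The filling
of $t_g$ is $\pm g$ times the surface $S^\circ$. Pulling the $W$-colored
strand back across $D$ turns $t_g$ into the identity and completes the filling
to $\pm g[S]$. So the algebra map $A\to\EE(X,X)$ sends $t_g$ to $u_{\pm g}$,
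with a sign independent of $g$. By Proposition~\ref{P:talg}, every $u_g$ is
algebraic over $\FK$.

Any $v\in K$ is a combination of graphs which meet $S\times I$ in a single
vertical strand. Using direct sums, we may assume that these strands all have
the same color $X\in\Proj_0$. Replacing the strand by an element of
$\EE(X,X)$ defines a linear map
\begin{equation}\label{E:rho}
\rho:\EE(X,X)\to K\qquad\text{with}\qquad
\rho(\Id_X)=v,\quad\rho(u_ga)=\tau_{g[S]}\,\rho(a).
\end{equation}
Thus $v$ is killed by a non-zero polynomial in $\tau_{g[S]}$.

\smallskip\noindent
\textbf{Step 2}. We prove the inequality.

Choose $g_j\in G$ with $\psi(g_j,z_k)=2^{\delta_{jk}}$, and closed surfaces
$S_i$ generating $H_2(M;\Z)$. Let $\Lambda\subset\TT$ be generated by the
$g_j[S_i]$ and a finite complement of $\TT^\circ$. Then $\Lambda$ is finitely
generated and separates the points of $H$. By Step 1 it acts locally finitely,
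so $K=\bigoplus_\chi K_\chi$ is the direct sum of its generalized eigenspaces.
These are stable under $\TT$.

By \eqref{E:comm}, $x^\gamma$ maps $K_\chi$ isomorphically onto
$K_{\chi\gamma}$. So $H$ permutes the summands freely, and $K/\mm K$ is
isomorphic to the sum of the $K_\chi$ over a set of representatives of the
$H$-orbits. On the other hand, $K_\TT$ is a quotient of $K_1$. Together with
Lemma~\ref{L:fiber}, this gives
$\dim K_\TT\le\dim K/\mm K=\dim\Skein_{\Proj(\catd)}(M)$. The last number is
finite by (S1) and (S2), since $\catd$ is a finite category.

\smallskip\noindent
\textbf{Step 3}. We prove that (i) implies (iii).

By Lemma~\ref{L:center}, $\catd$ has trivial M\"uger center, so it is
factorizable \cite{Sh}. For a factorizable finite ribbon tensor category, the
admissible skein module of the projective ideal is one dimensional for every
closed 3-manifold \cite[Section 2.5 and Theorem 6.12]{CGHP1}. Thus $K/\mm K$
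is one dimensional. By Step 2, $K$ is a direct sum of eigenlines for $\TT$,
whose characters are distinct and form a single coset $\chi H$. We must show
that $\chi\in H$, for then $K_\TT$ is a line.

Fix a closed surface $S\subset M$ and put $\chi_S(g)=\chi(g[S])$. We claim
that $\chi_S\in Z$. Let $v\ne0$ be a $\chi$-eigenvector, and choose $X$ and
$\rho$ as in \eqref{E:rho}. For $Y\in\Proj_0$, set
\[
\mathcal M(Y)=\EE(X,Y)\Big/\sum_{g\in G}(u_g-\chi_S(g))\,\EE(X,Y).
\]
The subspace $\sum_g(\tau_{g[S]}-\chi_S(g))K$ is contained in the sum of the
other eigenlines, so it does not contain $v$. By \eqref{E:rho},
$\mathcal M(X)\neq0$.

The category $\EE$ is linear over $\FK[H_1(S;Z)]$, with finitely generated
morphism modules. Choose a maximal ideal $\mathfrak n$ in the support of
$\mathcal M(X)$. Then $\mathcal M/\mathfrak n\mathcal M$ is a functor from
$\EE$ to finite dimensional vector spaces which is non-zero at $X$. By (S2),
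taking traces in this functor defines a linear form $\lambda$ on
$K(S\times S^1)$. It satisfies $\lambda\circ\tau_{g[S]}=\chi_S(g)\lambda$. It
is non-zero, because its value on the closure of $\Id_X$ is a positive
integer.

The first paragraph of this step applies to $S\times S^1$ as well. So
$K(S\times S^1)$ is a sum of eigenlines, and the characters of $G$ by which
the $\tau_{g[S]}$ act on them lie in one coset of $Z$. The existence of
$\lambda$ shows that $\chi_S$ is one of these characters. Reversing the
orientations of both $S$ and $S^1$ is an orientation preserving diffeomorphism
of $S\times S^1$ which sends $[S]$ to $-[S]$. Hence $\chi_S^{-1}$ is also one
of these characters, and $\chi_S^2\in Z$. The claim follows from
Lemma~\ref{L:roots}.

The map $[S]\mapsto\chi_S$ is therefore a homomorphism $H_2(M;\Z)\to Z$. It is
given by intersection with some $\gamma\in H$. Then $\chi\gamma^{-1}$ is
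trivial on $\TT^\circ$, so it is a character of the finite group
$\Hom(\Tors H,\FK^*)$. It thus belongs to $\Tors H$, and $\chi\in H$.

\smallskip\noindent
\textbf{Step 4}. Clearly (iii) implies (ii). We prove that (ii) implies (i).

Transparent objects have degree zero, by (T1). Apply Lemma~\ref{L:lower} with
$\cat'=\cat$ to the projective covers of the transparent simple objects. By
(ii), the only transparent simple object is $\unit$. So all the composition
factors of a transparent object $E$ are isomorphic to $\unit$. In a finite
tensor category in characteristic zero the unit has no self-extensions
\cite[Theorem 4.4.1]{EGNO}. Hence $\pi E\cong\unit^{\oplus n}$, where $n$ is
the length of $E$. By \eqref{E:hom} we get $\dim\Hom(E,\unit)=n$, so
$E\cong\unit^{\oplus n}$.
\end{proof}

\section{Examples}\label{S:Examples}

\subsection{Unrolled quantum groups}
Let $\mathfrak g$ be a simple complex Lie algebra with Cartan subalgebra
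$\mathfrak h$ and root lattice $Q$. Let $q=e^{2i\pi/\ell}$ be a root of unity
as in \cite{Ru}. Let $\cat$ be the category of finite dimensional weight
modules over the restricted unrolled quantum group
$\overline U{}^H_q(\mathfrak g)$. It is a ribbon tensor category with enough
projectives and trivial M\"uger center; see \cite[Section 4]{Ru}, and
\cite{GP} for the earlier case of odd $\ell$.

Weights modulo $Q$ define a grading by $G=\mathfrak h^*/Q$ with non-zero
components. Each $\kappa\in Z=\ell Q$ is the weight of a one dimensional
module $\sigma_\kappa$, and
$\psi(\lambda,\kappa)=q^{2\langle\lambda,\kappa\rangle}$. Simple modules are
classified by their highest weights, so there are finitely many $Z$-orbits in
each degree. The map $G\to\Hom(Z,\C^*)$ is onto with finite kernel. Thus (H)
holds, and Theorem~\ref{T:dim} gives the following.

\begin{corollary}
For the weight modules over $\overline U{}^H_q(\mathfrak g)$, the admissible
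skein module $\Skein_{\Proj}(M)$ of every closed connected oriented 3-manifold
$M$ is one dimensional.
\end{corollary}

Now keep only the degrees in a subgroup $G'\subset G$. By
Theorem~\ref{T:main}, the skein modules of closed 3-manifolds are all finite
dimensional in each degree exactly when the image of $G'$ is Zariski dense in
$\Hom(Z,\C^*)$. For $\mathfrak{sl}_2$ this means that $G'\subset\C/2\Z$ is
infinite. So finiteness holds for the modules with rational weights and fails
for those with integral weights.

Admissibility is essential here. For $\mathfrak{sl}_2$, all modules of degree
outside $\Z/2\Z$ are projective \cite{CGP2}. So $G_\unit$ is finite and
$Z_\unit$ is infinite. By Step 2 of the proof of Theorem~\ref{T:main}, the
ordinary skein module $\Skein^0_\cat(S^2\times S^1)$ is infinite dimensional.

\subsection{Surfaces}
Let $\Sigma$ be a closed surface of positive genus, let $\ideal\neq0$, and let
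$Z$ be infinite. By Proposition~\ref{P:fg}, the module
$\Skein^h_\ideal(\Sigma)=\Skein^h_\ideal(\Sigma\times I)$ is finitely
generated over $\FK[H_1(\Sigma;Z)]$. It therefore becomes finite dimensional
once $\sigma$-links are made to act by a character, which is the type of
relation imposed in \cite{BCGP}.

Without such a relation, $\Skein^0_\ideal(\Sigma)$ is infinite dimensional, by
the argument of \cite[Section 5.3]{RST}. Indeed, embed $\Sigma\times I$ in a
solid torus so that a curve on $\Sigma$ becomes the core. The skein module of
the solid torus is $\int^{X\in\ideal}\End(X)$. As in the proof of
Lemma~\ref{L:lower}, the infinitely many indecomposable objects of $\ideal_0$
give linearly independent elements of it, all supported on that curve.

\subsection{An ideal which is not almost pure}
Let $G=\bigoplus_{\mathbb N}\Z/4\Z$ and $E=2G$. Let $\ideal=\cat$ be the
symmetric category of finite dimensional $E$-graded vector spaces, regarded as
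graded by $G$. This ideal is graded finite, so the non-degeneracy condition
holds with $Z=0$. We have $\Skein_\cat(M)=\FK[H_1(M;E)]$. For
$M=\mathbb{RP}^3$ the map $H_1(M;E)=E\to H_1(M;G)=G/2G$ is zero. Hence
$\Skein^0_\cat(\mathbb{RP}^3)=\FK[E]$ is infinite dimensional, and the last
hypothesis of Theorem~\ref{T:main} cannot be omitted.

\end{document}
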